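\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathrm{NN}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Ends of weighted manifolds with arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ends of complete weighted manifolds under lower bounds on the Bakry--\'Emery Ricci curvature, with no assumption on the potential. We prove that a non-negatively curved weighted manifold with two ends of infinite volume is a cylinder over a compact manifold. This settles a problem raised by Hua and M\"unch. If the curvature is at least $-K$ on a ball of radius $R$ and non-negative elsewhere, we show that at most $1+(1+2R\sqrt K)^2e^{KR^2/2}$ ends have infinite volume. This bound depends neither on the potential nor on the dimension, and it is optimal up to the constant in the exponent. For constant potential, it gives dimension-free versions of theorems of Cai, of Li and Tam, and of Cai, Colding and Yang. As applications, we obtain linear volume growth of ends of infinite volume and an obstruction for connected sums.
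\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Much of comparison geometry survives when the Riemannian volume is multiplied by a density $e^{-f}$ and the Ricci tensor is replaced by the tensor $\Ric_f=\Ric+\Hess f$ of Bakry and \'Emery \cite{BE85}. There is, however, a marked difference between analysis and geometry. Gradient estimates for the heat semigroup hold for every potential $f$, with constants that do not involve the dimension. Theorems about the shape of the manifold usually require a bound on $f$ or on $\nabla f$, since a convex potential can hide a large amount of negative curvature. It is therefore of interest to know which geometric conclusions hold for all potentials.

We consider this question for two classical results on ends. The first is the splitting theorem of Cheeger and Gromoll \cite{CG71}, by which a complete manifold with non-negative Ricci curvature and at least two ends is a cylinder. The second concerns manifolds whose Ricci curvature is non-negative outside a ball. Cai \cite{Cai91} and Li and Tam \cite{LT92} bounded the number of ends of such a manifold in terms of the dimension, the radius of the ball and the lower curvature bound on it. Cai, Colding and Yang \cite{CCY95} added a gap theorem: there are at most two ends if the negative curvature is below a threshold depending on the dimension.

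Both results have weighted versions under growth conditions on $f$. The splitting theorem was proved by Lichnerowicz \cite{Lic70} for bounded $f$, see also \cite{WW09}, and by Fang, Li and Zhang \cite{FLZ09} for $f$ bounded above. Wylie \cite{Wyl17} relaxed the upper bound further. Wu \cite{Wu16} counted the ends when $f$ grows sublinearly. For arbitrary $f$, the splitting theorem is false, even in the presence of two ends. What is known in this generality is a result of Munteanu and Wang \cite{MW11}: if $\Ric_f\geq 0$, then at most one end is non-parabolic.

The theory of graphs suggests a different hypothesis. Hua and M\"unch \cite{HM21} showed that a weighted graph with non-negative Ollivier curvature and two ends of infinite volume is flat and has exactly two ends. In the introduction of that paper, they point out that the case of arbitrary weights and two ends of infinite volume appears to be open for weighted manifolds. We solve this problem, see Theorem~\ref{thm:splitting}. We also show that the same hypothesis suffices for counting ends and for the gap theorem, see Theorem~\ref{thm:count}. The resulting bounds do not involve the dimension, which to our knowledge is new even for constant $f$.

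The difficulty with arbitrary potentials is that the Busemann function of a ray need not be subharmonic. We replace rays by solutions of a Poisson problem on the end. Infinite volume makes these solutions large, and their sup-convolutions with the distance converge to a function with the properties one expects of a Busemann function. Pairs of such functions are treated by the maximum principle, as in \cite{CG71,EH84,Cai91}. To count ends, we compare with a one-dimensional diffusion in place of packing balls, and this is why the dimension disappears.

\subsection{Setup and notation}

A \emph{weighted manifold} $(M,g,f)$ is a complete, connected, smooth Riemannian manifold without boundary, of dimension $n\geq 2$, together with a function $f\in C^\infty(M)$. We set
\[
d\mu=e^{-f}\,d\vol,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad \Ric_f=\Ric+\Hess f.
\]
The word volume refers to $\mu$, and harmonic and subharmonic refer to $\Delta_f$. We write $d$ for the distance and $B_r(x)$ for the closed ball of radius $r$ about $x$.

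An \emph{end} $e$ assigns to each compact set $C\subset M$ an unbounded component $e(C)$ of $M\setminus C$, in such a way that $e(C')\subset e(C)$ whenever $C\subset C'$. The sets $e(C)$ with $C\neq\emptyset$ are the \emph{neighborhoods} of $e$. They have compact boundary, which is smooth if $C$ is a smooth domain. Distinct ends have disjoint neighborhoods.

\begin{defn}
An end has \emph{infinite volume} if all its neighborhoods have infinite volume. We denote the number of such ends by $N_\infty(M)$.
\end{defn}

The complement of a compact smooth domain has finitely many components. Hence $N_\infty(M)\geq k$ if and only if the complement of some compact set has at least $k$ components of infinite volume.

\begin{defn}
Let $K,R\geq 0$. A weighted manifold satisfies $\NN(K,R)$ if there is a point $o\in M$ such that
\[
\Ric_f\geq -K\ \text{ on }B:=B_R(o),\qquad \Ric_f\geq 0\ \text{ on }M\setminus B.
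\]
\end{defn}

If $\Ric_f\geq0$ outside a compact set, then $\NN(K,R)$ holds for some $K$ and $R$.

\subsection{Main results}

We begin with the splitting theorem.

\begin{theorem}\label{thm:splitting}
Let $(M,g,f)$ be a weighted manifold with $\Ric_f\geq0$ and at least two ends of infinite volume. Then $M$ is isometric to $\R\times\Sigma$ with $\Sigma$ compact, and $f$ is constant along the factor $\R$.
\end{theorem}

Non-parabolic ends have infinite volume and such a cylinder is parabolic, so this contains the result of Munteanu and Wang quoted above. Two ends of which only one has infinite volume do not suffice, see Example~\ref{ex:oneend}.

Next, we allow negative curvature on a ball.

\begin{theorem}\label{thm:count}
Let $(M,g,f)$ be a weighted manifold satisfying $\NN(K,R)$. Then
\[
N_\infty(M)\leq 1+\big(1+2R\sqrt K\big)^2e^{KR^2/2}.
\]
In particular, $N_\infty(M)\leq 2$ if $KR^2\leq 1/25$.
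\end{theorem}

For constant $f$, all ends have infinite volume. This gives dimension-free forms of the results of \cite{Cai91,LT92,CCY95}.

\begin{corollary}\label{cor:unweighted}
Let $M$ be a complete, connected Riemannian manifold with $\Ric\geq-K$ on a ball of radius $R$ and $\Ric\geq0$ elsewhere. Then $M$ has at most $1+(1+2R\sqrt K)^2e^{KR^2/2}$ ends, and at most two ends if $KR^2\leq1/25$.
\end{corollary}

If $n$ is fixed and $KR^2$ is large, then the bound of \cite{Cai91}, which is exponential in $R\sqrt K$, is smaller. Among bounds that hold in all dimensions, ours has the right order. We do not determine the best constant in the exponent.

\begin{theorem}\label{thm:optimal}
There are absolute constants $c,C>0$ such that, whenever $KR^2\geq C$, some weighted manifold with $f=0$ satisfies $\NN(K,R)$ and $N_\infty(M)\geq e^{cKR^2}$.
\end{theorem}

We give two applications. The first extends the linear volume growth theorem of Calabi and Yau, see \cite{Yau76}, which was proved for bounded potentials in \cite{WW09}.

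\begin{theorem}\label{thm:growth}
Let $(M,g,f)$ be a weighted manifold with $\Ric_f\geq0$ outside a compact set, and let $o\in M$. If $U$ is a neighborhood of an end of infinite volume, then
\[
\liminf_{r\to\infty}\frac{\mu(U\cap B_r(o))}{r}>0.
\]
\end{theorem}

The second has no hypothesis on the volume.

\begin{corollary}\label{cor:sum}
Let $(M,g,f)$ be a non-compact weighted manifold of dimension $n\geq3$ with $\Ric_f\geq0$. Then $M$ is not a connected sum of two manifolds with non-trivial fundamental groups.
\end{corollary}

Section~\ref{s:pre} collects facts on weak subsolutions and a comparison formula along geodesics. In Section~\ref{s:ends}, we attach a function of Busemann type to each end of infinite volume. Theorems~\ref{thm:splitting} and~\ref{thm:count} and Corollary~\ref{cor:unweighted} are proved in Section~\ref{s:count}. Section~\ref{s:app} contains the proofs of Theorem~\ref{thm:growth} and Corollary~\ref{cor:sum}, followed by the examples for Theorem~\ref{thm:optimal}.

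\section{Preliminaries}\label{s:pre}

\subsection{Weak subsolutions}

Let $u$ be locally Lipschitz and $h$ continuous on an open set $\Omega\subset M$. We write $\Delta_fu\geq h$ if
\begin{equation}\label{eq:weak}
-\int\langle\nabla u,\nabla\zeta\rangle\,d\mu\geq\int h\zeta\,d\mu
\end{equation}
for all Lipschitz functions $\zeta\geq0$ with compact support in $\Omega$. This is equivalent to the inequality in the sense of distributions. Hence it is a local property, and it passes to locally uniform limits of $u$ and $h$. We use the following standard facts.

\begin{enumerate}[(S1)]
\item Suppose that for each $x\in\Omega$ there is a smooth function $\varphi$ near $x$ with $\varphi\leq u$, $\varphi(x)=u(x)$ and $\Delta_f\varphi(x)\geq h(x)$. Then $\Delta_fu\geq h$. Indeed, these lower barriers in the sense of Calabi \cite{Cal58} make $u$ a viscosity subsolution, and viscosity subsolutions are distributional subsolutions \cite{Ish95}.
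\item A subharmonic function is constant near each of its local maxima \cite[Theorem~8.19]{GT01}. The maximum of two subharmonic functions is subharmonic.
\item If $\Delta_fu\geq h$ and $|\nabla u|=1$ almost everywhere, and if $\psi\in C^2(\R)$ is non-decreasing, then
\[
\Delta_f\psi(u)\geq\psi'(u)h+\psi''(u).
\]
This follows by using $\psi'(u)\zeta$ as a test function in \eqref{eq:weak}.
\end{enumerate}

\subsection{Comparison along geodesics}

The next lemma is the second variation formula for parallel fields. It is familiar from couplings of Brownian motions \cite{Ken86} and from two-point maximum principles \cite{AC13}. Neither the dimension nor the size of $\nabla f$ appears in it.

\begin{lemma}\label{lem:variation}
Let $x\neq y$, and let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $x$ to $y$. Let $v$ be smooth near $y$, and suppose that $v-d(x,\cdot)$ has a local maximum at $y$. Then there are a smooth map $T$ and a smooth function $\varphi$, both defined near $x$, such that $T(x)=y$,
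\[
\varphi(z)\leq v(T(z))-d(z,T(z))\quad\text{with equality at }z=x,
\]
and
\[
\Delta_f\varphi(x)=\Delta_fv(y)+\int_0^\ell\Ric_f(\gamma',\gamma')\,ds.
\]
\end{lemma}

\begin{proof}
Let $p=\gamma(\ell-\eps)$ with $\eps>0$ small. Then $d(x,p)+d(p,\cdot)$ is smooth near $y$ and touches $d(x,\cdot)$ from above at $y$. So $v-d(p,\cdot)$ has a local maximum at $y$, which gives $\nabla v(y)=\gamma'(\ell)$.

Let $P_s$ be parallel transport along $\gamma$ from $x$ to $\gamma(s)$. For small $\xi\in T_xM$, let $L(\xi)$ be the length of the curve $s\mapsto\exp_{\gamma(s)}(P_s\xi)$. This is a smooth function of $\xi$. We define
\[
T(\exp_x\xi)=\exp_y(P_\ell\xi),\qquad \varphi(\exp_x\xi)=v(\exp_y(P_\ell\xi))-L(\xi).
\]
The asserted inequality for $\varphi$ holds because lengths dominate distances. The variation fields are parallel and the transversal curves are geodesics. Hence the first and second variation formulas give, for an orthonormal basis $(\xi_i)$ of $T_xM$,
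\[
\frac{d}{dt}\Big|_{t=0}L(t\xi_i)=0,\qquad \sum_i\frac{d^2}{dt^2}\Big|_{t=0}L(t\xi_i)=-\int_0^\ell\Ric(\gamma',\gamma')\,ds.
\]
It follows that $\nabla\varphi(x)=P_\ell^{-1}\nabla v(y)=\gamma'(0)$ and $\Delta\varphi(x)=\Delta v(y)+\int_0^\ell\Ric(\gamma',\gamma')\,ds$. To conclude, we use
\[
\langle\nabla f,\nabla v\rangle(y)-\langle\nabla f,\nabla\varphi\rangle(x)=(f\circ\gamma)'(\ell)-(f\circ\gamma)'(0)=\int_0^\ell\Hess f(\gamma',\gamma')\,ds. \qedhere
\]
\end{proof}

As a first consequence, we obtain an exhaustion function whose Laplacian is bounded above.

\begin{lemma}\label{lem:exhaustion}
Suppose $\NN(K,R)$ holds. Then there are a proper Lipschitz function $\rho\geq0$ on $M$ and a constant $C_\rho$ with $\Delta_f\rho\leq C_\rho$.
\end{lemma}

\begin{proof}
Let $r=d(o,\cdot)$, and let $3\eps$ be smaller than the injectivity radius at $o$. For $x$ with $r(x)>\eps$, we follow a minimizing geodesic from $x$ towards $o$ up to the point $y$ with $r(y)=\eps$. The function $-r-d(x,\cdot)$ is maximal at $y$, and the geodesic spends time at most $R$ in $B$. Lemma~\ref{lem:variation} with $v=-r$ yields a lower barrier for $-r$ at $x$. By (S1),
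\[
\Delta_fr\leq\max_{\{r=\eps\}}\Delta_fr+KR\qquad\text{on }\{r>\eps\}.
\]
So we can take any $\rho\geq0$ which is smooth on $\{r<3\eps\}$ and equals $r$ on $\{r\geq2\eps\}$.
\end{proof}

\section{Ends of infinite volume}\label{s:ends}

\subsection{A Poisson problem}

The volume hypothesis enters only through the following lemma, which needs no curvature bound.

\begin{lemma}\label{lem:poisson}
Let $U\subset M$ be a connected open set with non-empty, compact, smooth boundary, and suppose $\mu(U)=\infty$. Then there is a compact set $C\subset U$ with the following property. For every $A>0$, there is a bounded function $v\in C^\infty(\overline U)$ such that
\[
v=0\ \text{ on }\partial U,\qquad \Delta_fv\geq-1\ \text{ on }U,\qquad \max_Cv\geq A.
\]
\end{lemma}

\begin{proof}
We fix a smooth function $\eta:\overline U\to[0,1]$ which vanishes near $\partial U$ and equals $1$ outside a compact set, and we put $C=\supp\nabla\eta$. Let $\mathcal H$ be the space of all $w\in H^1_{\mathrm{loc}}(\overline U)$ which vanish on $\partial U$ and satisfy $\int_U|\nabla w|^2d\mu<\infty$. Note that $\eta\in\mathcal H$. By the Poincar\'e inequality on bounded subdomains, $\mathcal H$ is a Hilbert space under the Dirichlet inner product, and it embeds continuously into $L^2_{\mathrm{loc}}(\overline U)$.

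Let $\chi\in C_c^\infty(U)$ be non-zero with $0\leq\chi\leq1$. By the Riesz representation theorem, there is $v\in\mathcal H$ with
\begin{equation}\label{eq:poisson}
\int_U\langle\nabla v,\nabla w\rangle\,d\mu=\int_U\chi w\,d\mu\qquad\text{for all }w\in\mathcal H.
\end{equation}
By elliptic regularity, $v$ is smooth up to the boundary and $\Delta_fv=-\chi\geq-1$. Testing \eqref{eq:poisson} with the negative part of $v$ gives $v\geq0$. Testing with $(v-\max_{\supp\chi}v)_+$ gives $v\leq\max_{\supp\chi}v$. Finally, testing with $\eta$ gives
\[
\int_U\chi\eta\,d\mu=\int_U\langle\nabla v,\nabla\eta\rangle\,d\mu=-\int_Uv\,\Delta_f\eta\,d\mu\leq\max_Cv\cdot\int_C|\Delta_f\eta|\,d\mu.
\]
Since $\int_U\eta\,d\mu=\infty$, we can choose $\chi$ so that the left hand side is as large as we wish.
\end{proof}

\subsection{Functions of Busemann type}

For $t\in\R$, we let
\[
\lambda(t):=\min\{2R,(R-t)_+\},
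\]
which is the length of $[t,\infty)\cap[-R,R]$. The following proposition is the main step of the paper.

\begin{proposition}\label{prop:busemann}
Suppose $\NN(K,R)$ holds, and let $e$ be an end of infinite volume. Then there is a $1$-Lipschitz function $\beta:M\to\R$ with $\beta(o)=0$ and the following properties.
\begin{enumerate}[(a)]
\item For every neighborhood $U$ of $e$ and every $x\notin U$, there is $p\in\partial U$ with
\[
\beta(p)=\beta(x)+d(x,p).
\]
\item $|\nabla\beta|=1$ almost everywhere.
\item $\Delta_f\beta\geq-K\lambda(\beta)$ on $M$.
\item $\beta$ is subharmonic on the open set
\[
G(\beta):=\{x\in M:\ \beta(z)<\beta(x)+d(x,z)\ \text{ for all }z\in B\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $j\geq1$, let $U_j=e(D_j)$, where $D_j$ is a compact smooth domain containing $B_j(o)$ in its interior. We apply Lemma~\ref{lem:poisson} to $U_j$ with $A>j\,(j+\max_Cd(o,\cdot))$ and divide the resulting function by $j$. This gives a bounded $v_j\in C^\infty(\overline{U_j})$ and a point $q_j\in U_j$ with
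\[
v_j=0\ \text{ on }\partial U_j,\qquad\Delta_fv_j\geq-\frac1j,\qquad v_j(q_j)>j+d(o,q_j).
\]
We define
\[
b_j(x):=\max_{y\in\overline{U_j}}\big(v_j(y)-d(x,y)\big),\qquad\beta_j:=b_j-b_j(o).
\]
The maximum exists because $v_j$ is bounded and $M$ is complete. The functions $\beta_j$ are $1$-Lipschitz and vanish at $o$. After passing to a subsequence, they converge locally uniformly to a $1$-Lipschitz function $\beta$ with $\beta(o)=0$.

Let $x\in B_j(o)$, and let $y$ be a maximizer for $b_j(x)$. We have $b_j(x)\geq v_j(q_j)-d(x,q_j)>0$, whereas $v_j-d(x,\cdot)\leq0$ on $\partial U_j$. Thus $y\in U_j$, and in particular $y\neq x$. Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $x$ to $y$. Since $b_j(\gamma(s))\geq v_j(y)-(\ell-s)$ and $b_j$ is $1$-Lipschitz,
\begin{equation}\label{eq:tight}
\beta_j(\gamma(s))=\beta_j(x)+s=\beta_j(x)+d(x,\gamma(s))\qquad\text{for }0\leq s\leq\ell.
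\end{equation}
Lemma~\ref{lem:variation} provides a smooth function $\varphi$ which touches $b_j$ from below at $x$ and satisfies
\begin{equation}\label{eq:barrier}
\Delta_f\varphi(x)\geq-\frac1j-K\,\big|\{s\in[0,\ell]:\gamma(s)\in B\}\big|.
\end{equation}
All four properties follow from \eqref{eq:tight} and \eqref{eq:barrier}.

(a) For large $j$, we have $x\in B_j(o)$ and $U_j\subset U$. Then $\gamma$ meets $\partial U$ at some point $p_j$, and $\beta_j(p_j)=\beta_j(x)+d(x,p_j)$ by \eqref{eq:tight}. Any limit point $p$ of $(p_j)$ in the compact set $\partial U$ is as required.

(b) Each $x$ lies outside the closure of some neighborhood of $e$. By (a), $\beta$ increases at unit rate along a non-trivial geodesic starting at $x$. So $|\nabla\beta(x)|=1$ whenever $\beta$ is differentiable at $x$.

(c) We have $|\beta_j|\leq R$ on $B$. By \eqref{eq:tight}, the time which $\gamma$ spends in $B$ is therefore at most $\lambda(\beta_j(x))$. Now \eqref{eq:barrier} and (S1) give $\Delta_f\beta_j\geq-1/j-K\lambda(\beta_j)$ in the interior of $B_j(o)$, and we let $j\to\infty$.

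(d) The set $G(\beta)$ is open because $B$ is compact. Let $\Omega$ be an open set with compact closure in $G(\beta)$. For large $j$, we have $\Omega\subset B_j(o)$ and $\beta_j(z)<\beta_j(x)+d(x,z)$ for all $x\in\Omega$ and $z\in B$. By \eqref{eq:tight}, the geodesics $\gamma$ starting in $\Omega$ then avoid $B$. Hence $\Delta_f\beta_j\geq-1/j$ on $\Omega$, and we pass to the limit again.
\end{proof}

\section{Splitting and counting ends}\label{s:count}

\subsection{Pairs of ends}

Two ends may separate from each other only very far from $B$. The next lemma shows that their functions are nevertheless controlled by $R$ alone. It plays the role of the local splitting argument in \cite{Cai91}.

\begin{lemma}\label{lem:pair}
Suppose $\NN(K,R)$ holds. Let $\beta_1,\beta_2$ be the functions of Proposition~\ref{prop:busemann} for two distinct ends of infinite volume. Then $\beta_1+\beta_2$ attains its supremum, and
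\[
\beta_1+\beta_2\leq2R\qquad\text{on }M.
\]
\end{lemma}

\begin{proof}
We write $S=\beta_1+\beta_2$. Since both summands are $1$-Lipschitz, we have for $i=1,2$
\begin{equation}\label{eq:slide}
\beta_i(z)\geq\beta_i(x)+d(x,z)\quad\Longrightarrow\quad S(z)\geq S(x).
\end{equation}
Let $U_1,U_2$ be disjoint neighborhoods of the two ends. Each $x\in M$ lies outside one of them. By Proposition~\ref{prop:busemann}(a) and \eqref{eq:slide}, there is $p\in\partial U_1\cup\partial U_2$ with $S(p)\geq S(x)$. So $S$ attains its supremum $m$ on this compact set.

Suppose $m>2R$, and let $Z=\{S=m\}$. This set is closed and non-empty. It does not meet $B$, because $S\leq2R$ on $B$. It follows from \eqref{eq:slide} that $Z\subset G(\beta_1)\cap G(\beta_2)$. On this open set, $S$ is subharmonic by Proposition~\ref{prop:busemann}(d). Hence $Z$ is open by (S2). Thus $Z=M$, which contradicts $o\notin Z$.
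\end{proof}

With this lemma, the splitting theorem follows as in the unweighted case.

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
We take $K=0$ and let $\beta_1,\beta_2$ belong to two ends of infinite volume. Both functions are subharmonic on $M$ by Proposition~\ref{prop:busemann}(c). Their sum attains its supremum by Lemma~\ref{lem:pair}, so it is constant. Hence $\beta:=\beta_1$ is harmonic and therefore smooth, with $|\nabla\beta|=1$ everywhere. The weighted Bochner formula reads
\[
0=\tfrac12\Delta_f|\nabla\beta|^2=|\Hess\beta|^2+\Ric_f(\nabla\beta,\nabla\beta).
\]
So $\nabla\beta$ is parallel, and its flow identifies $M$ isometrically with $\R\times\Sigma$, where $\Sigma=\beta^{-1}(0)$. Moreover, $\langle\nabla f,\nabla\beta\rangle=\Delta\beta-\Delta_f\beta=0$. Finally, $\Sigma$ is compact, since otherwise $\R\times\Sigma$ would have only one end.
\end{proof}

\subsection{Comparison with a one-dimensional model}

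Proposition~\ref{prop:busemann} compares each $\beta$ with the diffusion on $\R$ generated by $\partial_t^2-K\lambda(t)\partial_t$. The derivative of the scale function of this diffusion is
\[
\sigma(t):=\exp\Big(K\int_0^t\lambda(s)\,ds\Big).
\]
By Lemma~\ref{lem:pair}, no two of the functions $\beta$ can be large at the same point. So the probabilities that they become large first should add up to at most one. The following proposition makes this precise.

\begin{proposition}\label{prop:model}
Suppose $\NN(K,R)$ holds. Then for every $a>0$,
\[
N_\infty(M)\int_{-a}^0\sigma(t)\,dt\leq\int_{-a}^{2R+a}\sigma(t)\,dt.
\]
\end{proposition}

\begin{proof}
Let $\beta_1,\dots,\beta_N$ belong to finitely many distinct ends of infinite volume. We put $L=2R+a$, fix $\delta>0$ and define
\[
\psi(t):=\int_{-a}^te^{\delta s}\sigma(s)\,ds.
\]
Then $\psi\in C^2(\R)$, the derivative $\psi'$ is positive and increasing, and $\psi''=(K\lambda+\delta)\psi'$. By (S3) and Proposition~\ref{prop:busemann}(b) and (c),
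\begin{equation}\label{eq:strict}
\Delta_f\psi(\beta_i)\geq\delta\,\psi'(\beta_i)>0.
\end{equation}
We consider the bounded Lipschitz function
\[
F:=\sum_{i=1}^N\min\{\psi(\beta_i)_+,\psi(L)\}
\]
and claim that $F\leq\psi(L)$.

Let $\Omega=\{F>\psi(L)\}$. If $\beta_i(x)\geq L$ for some $i$, then Lemma~\ref{lem:pair} gives $\beta_k(x)\leq-a$ for all $k\neq i$, and so $F(x)=\psi(L)$. Consequently, all $\beta_i$ are smaller than $L$ on $\Omega$. By \eqref{eq:strict} and (S2), every summand of $F$ is thus subharmonic on $\Omega$. Moreover, near any given point of $\Omega$, we have $\beta_i>-a$ for some $i$, and the corresponding summand equals $\psi(\beta_i)$ there. Hence
\[
\Delta_fF\geq\delta\,\psi'(-a)>0\qquad\text{on }\Omega.
\]
Suppose $\Omega\neq\emptyset$, and let $\rho$ be the function from Lemma~\ref{lem:exhaustion}. For small $\eps>0$, the function $F-\eps\rho$ attains its maximum, and the maximal value exceeds $\psi(L)$. So the maximum is attained in $\Omega$. If $\eps$ is small enough, we also have
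\[
\Delta_f(F-\eps\rho)\geq\delta\,\psi'(-a)-\eps C_\rho>0\qquad\text{on }\Omega.
\]
This is impossible, since $F-\eps\rho$ is constant near its maximum by (S2). The claim follows.

Evaluating $F$ at $o$ gives $N\psi(0)\leq\psi(L)$, and we let $\delta\to0$.
\end{proof}

It remains to estimate the two integrals.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume $K>0$, since $\NN(0,R)$ implies $\NN(K,R)$ for all $K>0$ and the bound is continuous in $K$. For $t\geq0$, we have
\[
\sigma(t)\leq\exp\Big(K\int_0^R(R-s)\,ds\Big)=e^{KR^2/2}.
\]
For $t\leq0$, we have $\sigma(t)\geq e^{2KRt}$. Together with $1-e^{-x}\geq x/(1+x)$ for $x\geq0$, this gives
\[
\int_{-a}^0\sigma(t)\,dt\geq\frac a{1+2KRa}.
\]
By Proposition~\ref{prop:model},
\[
N_\infty(M)\leq1+\frac{(2R+a)(1+2KRa)}{a}\,e^{KR^2/2}.
\]
The choice $a=1/\sqrt K$ yields the asserted bound. If $KR^2\leq1/25$, then it is at most $1+1.96\,e^{0.02}<3$.
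\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
It suffices to show that every end has infinite volume when $f=0$. This is well known, compare \cite{Yau76,CGT82}, and we recall the argument. Let $U$ be a neighborhood of an end. We choose $c>R$ with $\partial U\subset B_c(o)$, and a ray $\gamma$ from $o$ with $\gamma(t)\in U$ for $t>c$. For $s>1$, the open ball of radius $s+1$ about $x=\gamma(c+s+1)$ avoids $B_c(o)$. So it lies in $U$ and has non-negative Ricci curvature. The open unit ball about $\gamma(c+1)$ lies in the annulus $\{s-1<d(x,\cdot)<s+1\}$. By the Bishop--Gromov inequality,
\[
\vol B_1(\gamma(c+1))\leq\Big(1-\Big(\frac{s-1}{s+1}\Big)^n\Big)\vol(U).
\]
Letting $s\to\infty$ shows $\vol(U)=\infty$.
\end{proof}

\section{Applications}\label{s:app}

We now apply Proposition~\ref{prop:busemann} to volume growth and Theorem~\ref{thm:splitting} to covering spaces. We then test the hypotheses and the bounds of the main theorems on examples.

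\subsection{Linear volume growth}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We choose $K$ and $R$ such that $\NN(K,R)$ holds at $o$. Let $\beta$ be the function of Proposition~\ref{prop:busemann} for the given end, and let $r=d(o,\cdot)$, so that $r-\beta\geq0$. We fix $t_0>\max\{R,\max_{\partial U}\beta\}$. By parts (a) and (c) of the proposition, the set $\{\beta>t_0\}$ lies in $U$ and $\beta$ is subharmonic on it.

Let $\chi:\R\to[0,1]$ be smooth and non-increasing, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. We set
\[
m(s):=\int_{\{s<\beta<s+1\}}\chi(r-\beta)\,d\mu.
\]
For $s\geq t_0+2$, let $\eta$ be the piecewise linear function which rises from $0$ to $1$ on $[t_0+1,t_0+2]$, falls back to $0$ on $[s,s+1]$ and is constant on the remaining intervals. The Lipschitz function $\zeta=\chi(r-\beta)\eta(\beta)$ has compact support in $\{\beta>t_0\}$. Using $|\nabla\beta|=1$, $\chi'\leq0$ and $\langle\nabla\beta,\nabla r\rangle\leq1$, we obtain
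\begin{align*}
0\geq\int\langle\nabla\beta,\nabla\zeta\rangle\,d\mu
&=\int\chi(r-\beta)\eta'(\beta)\,d\mu+\int\eta(\beta)\chi'(r-\beta)\big(\langle\nabla\beta,\nabla r\rangle-1\big)\,d\mu\\
&\geq m(t_0+1)-m(s).
\end{align*}
Part (a) of the proposition with $x=o$ shows that $\beta=r$ along arbitrarily long geodesics starting at $o$. Hence $m(t_0+1)>0$. The sets $\{s<\beta<s+1,\ r\leq\beta+1\}$, for integers $s\geq t_0+2$, are disjoint. Each of them lies in $U\cap B_{s+2}(o)$ and has volume at least $m(t_0+1)$. Summing over $s$ proves the theorem.
\end{proof}

\subsection{Connected sums}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Suppose $M=X\#Y$, where $\pi_1(X)$ and $\pi_1(Y)$ are non-trivial. We equip the universal cover $\widetilde M$ with the lifted metric and potential. The lifts of the separating sphere cut $\widetilde M$ into pieces. These are arranged along the Bass--Serre tree of $\pi_1(X)*\pi_1(Y)$, whose vertices all have degree at least two. So each side of a fixed lift contains infinitely many disjoint lifts of a collar of the sphere, all of the same positive volume. Thus $N_\infty(\widetilde M)\geq2$, and Theorem~\ref{thm:splitting} gives $\widetilde M=\R\times\Sigma$ with $\Sigma$ compact.

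The lines in $\widetilde M$ are exactly the curves $\R\times\{q\}$. Hence the deck group acts by isometries on the factor $\R$. This action has unbounded orbits, because the group is infinite and acts properly on $\widetilde M$. Some element therefore acts as a non-trivial translation of $\R$. So $M$ is compact, which is a contradiction.
\end{proof}

\subsection{Examples}

The first example shows that both ends in Theorem~\ref{thm:splitting} must have infinite volume.

\begin{example}\label{ex:oneend}
Let $M=\R\times S^{n-1}$ with $n\geq3$, and let $f(t,q)=e^{-t}$. For the product metric, $\Ric_f$ is positive definite. The end $t\to+\infty$ has infinite volume, and the end $t\to-\infty$ has finite volume. These properties persist under $C^2$-small perturbations of the metric supported in a fixed compact set. Such a perturbation can destroy the product structure.
\end{example}

We finally attach exponentially many cylinders to a sphere of high dimension.

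\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $n\geq2$, and let $p_1,\dots,p_N$ be a maximal $1$-separated subset of the unit sphere $S^n\subset\R^{n+1}$. The caps of angular radius $1$ about these points cover $S^n$. The convex hull of the origin and the cap about $p_i$ lies in the Euclidean ball of radius $\sin1$ centered at $(\cos1)p_i$. Comparing volumes in $\R^{n+1}$ gives
\[
N\geq(\sin1)^{-(n+1)}\geq e^{n/6}.
\]

We fix a smooth positive function $\phi$ on $(-\infty,1/4]$, independent of $n$, which is constant for $t\leq0$ and equals $\sin t$ for $t\geq1/8$. We remove the caps of radius $1/4$ about the points $p_i$, whose closures are disjoint. Each of them is replaced by
\[
(-\infty,1/4]\times S^{n-1},\qquad dt^2+\phi(t)^2g_{S^{n-1}}.
\]
The result is a complete manifold $M_n$ with $N$ cylindrical ends, all of infinite volume. On the attached parts, the sectional curvatures lie between $-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$. Hence $\Ric\geq-C_0n$ on $M_n$ for an absolute constant $C_0>0$, and $\Ric\geq0$ where $t<0$.

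Let $o$ lie in the remaining part of the sphere. An arc of a great circle which crosses a removed cap can be rerouted along the boundary of the cap, at the cost of a factor $\pi/2$ in length. So all points outside the regions $\{t<0\}$ have distance at most $\pi^2/2+1/4<6$ from $o$. Thus $M_n$ satisfies $\NN(C_0n,6)$.

Given $K$ and $R$ with $KR^2\geq72C_0$, we take $n=\lfloor KR^2/(36C_0)\rfloor$ and multiply the distances in $M_n$ by $R/6$. The rescaled manifold satisfies $\NN(K,R)$ and has at least $\exp(KR^2/(432C_0))$ ends of infinite volume.
\end{proof}

\end{document}
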